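\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\oP}{\mathrm{o}_{\mathbb{P}}}
\newcommand{\OP}{\mathrm{O}_{\mathbb{P}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}

\begin{document}

\title{\textbf{A short proof of the logarithmic law of sample correlation matrices}}
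\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bR$ be the sample correlation matrix of a $p\times n$ array of independent copies of a centered, non-degenerate random variable $\xi$ with $x^3\Pp(|\xi|>x)\to0$. We give a short proof of the logarithmic law of Li, Liu, Xie and Zhou, with an additive constant in its centering corrected:
\[
\frac{\log\det\bR-(p-n+\frac12)\log(1-\frac{p-1}{n})+(p-1)-\frac pn}{\sqrt{-2\log(1-\frac{p-1}{n})-2\frac pn}}\dto N(0,1)
\]
when $p\le n$ and $p/n\to\gamma\in(0,1]$. A one-step inequality for the Gram--Schmidt process takes the place of resolvent estimates, multilevel truncation and Gaussian replacement. If $n-p\le n^{1-\varepsilon}$, the same proof needs only $x^3\Pp(|\xi|>x)=\mathrm{o}((\log x)^{1/4})$.
\end{abstract}

\section{Introduction}

A Gram determinant is the product of the squared distances from each vector to the span of its predecessors. For Gaussian vectors these factors are independent, and a central limit theorem (CLT) for the log-determinant follows. \citet{Girko79,Girko98} proposed to treat general entries by combining this method of perpendiculars with the martingale CLT. For square matrices the programme was carried out by \citet{NV} under subexponential tails and by \citet{BPZ} under bounded fourth moments. \citet{WHP} covered nearly square matrices. Recently \citet{LSSX} determined how far the fourth moment condition for square matrices can be relaxed by logarithmic factors.

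Much heavier tails are allowed once the rows are normalized. For a $p\times n$ data matrix $\bX$, put $\mathbf S=n^{-1}\bX\bX^\top$ and
\[
\bR=(\operatorname{diag}\mathbf S)^{-1/2}\,\mathbf S\,(\operatorname{diag}\mathbf S)^{-1/2}.
\]
Under a finite fourth moment, the CLT for $\log\det\bR$ is due to \citet{GHPY} and \citet{PHK}. For $p/n\to\gamma<1$, \citet{HP} reached symmetric entries with regularly varying tails of index in $(3,4)$. \citet{LPXZ} identified $x^3\Pp(|\xi|>x)\to0$ as the precise condition for the universal CLT of linear spectral statistics of $\bR$. The logarithmic law under this condition, including the nearly singular case $\gamma=1$, is the main result of \citet{LLXZ}. Their proof, the only one we know, uses multilevel truncations, two Gaussian replacement schemes, resampling, mixed moments of self-normalized variables, and convergence rates for the spectral distribution near zero.

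This paper gives a proof that needs none of these tools. Apart from elementary facts, it uses only the inequalities of Burkholder and Hoeffding and the martingale CLT.

\begin{assumption}\label{ass}
The entries of $\bX\in\mathbb R^{p\times n}$ are independent copies of a fixed random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. Moreover $p=p_n\le n$.
\end{assumption}

The tail conditions below imply a finite variance, and $\bR$ is scale invariant, so $\E\xi^2=1$ is only a normalization. Define
\begin{equation}\label{eq:musigma}
\mu_n=\Big(p-n+\frac12\Big)\log\Big(1-\frac{p-1}{n}\Big)-(p-1)+\frac pn,
\qquad
\sigma_n^2=-2\log\Big(1-\frac{p-1}{n}\Big)-\frac{2p}{n}.
\end{equation}

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold, and suppose that $x^3\Pp(|\xi|>x)\to0$ as $x\to\infty$. If $p/n\to\gamma\in(0,1]$, then $\bR$ is well defined and invertible with probability tending to one, and
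\begin{equation}\label{eq:clt}
\frac{\log\det\bR-\mu_n}{\sigma_n}\dto N(0,1).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \citet{LLXZ} is printed with the centering $\mu_n-1$. This makes no difference when $\gamma=1$, since then $\sigma_n\to\infty$. When $\gamma<1$, $\sigma_n$ is bounded and the constant has to be corrected, even for Gaussian entries. The centering \eqref{eq:musigma} is that of \citet[Theorem 2.1]{PHK}, and for $\gamma<1$ it agrees up to $\mathrm o(1)$ with that of \citet{HP}.
\end{remark}

The same argument covers the heavier tails that are admissible near singularity.

\begin{theorem}\label{thm2}
Let Assumption \ref{ass} hold, and suppose that $x^3\Pp(|\xi|>x)=\mathrm o((\log x)^{1/4})$ as $x\to\infty$. If $n-p\le n^{1-\varepsilon}$ for some fixed $\varepsilon\in(0,1)$, then the conclusions of Theorem \ref{thm1} hold. In particular, when $p=n$,
\[
\frac{\log\det\bR+n+\frac12\log n}{\sqrt{2\log n}}\dto N(0,1).
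\]
\end{theorem}

\begin{remark}
In Theorem \ref{thm2} we have $\sigma_n\to\infty$, so the bounded terms in \eqref{eq:musigma} may be dropped. The theorem therefore contains Theorem 1.2 of \citet{LLXZ}, which assumes $x^3\Pp(|\xi|>x)=\mathrm O((\log x)^{1/4-\mathfrak c})$ with $\mathfrak c>0$. Regular variation is not needed in either theorem.
\end{remark}

The frame of our proof is inherited. We use Girko's method, and we split each quadratic form into a diagonal and an off-diagonal part as in \citet{BPZ}. The fact that self-normalization reduces the diagonal part to the fluctuations of the diagonal entries of a projection is taken from \citet{HP} and \citet{LLXZ}. Normal approximation along a delocalized vector was used for the last rows by \citet{NV} and \citet{BPZ}. The simplification comes from the recursion in Lemma \ref{lem:step} and the factorization \eqref{eq:factor}. Section \ref{sec:outline} sets up the argument, Section \ref{sec:proof} carries it out, and the Appendix states the three classical results that we use.

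\textbf{Notation}. The constants $C,c>0$ depend only on the law of $\xi$ and may change between occurrences. We write $a\wedge b=\min(a,b)$, $\|\cdot\|$ for the Euclidean norm, $\be_j$ for the coordinate vectors, and $\|Z\|_s=(\E|Z|^s)^{1/s}$. The symbols $\OP$ and $\oP$ refer to $n\to\infty$. A variable defined on an event of probability tending to one may be given any value outside that event.

\section{Outline of the proof}\label{sec:outline}

Put $r=n-p+1$, so that $1-(p-1)/n=r/n$. In both theorems $\sigma_n$ has a limit in $(0,\infty]$. By passing to subsequences, we may assume that either $r\to\infty$ or $r$ is constant. In the second case $\sigma_n\to\infty$, so in both cases
\begin{equation}\label{eq:r}
1/r=\mathrm o(\sigma_n).
\end{equation}

We index the rows by the dimension that remains when they are exposed. Append $n-p$ further independent rows with the same law to $\bX$, and call the rows $\bx_n,\bx_{n-1},\dots,\bx_1$ from top to bottom. Thus $\bX$ consists of $\bx_n,\dots,\bx_r$. We write $\bx_k=(x_{k1},\dots,x_{kn})^\top$, $\mathcal F_k=\sigma(\bx_l:l>k)$ and $\E_k=\E(\,\cdot\mid\mathcal F_k)$. Martingales indexed by $k$ run in the order of decreasing $k$. Define
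\[
\bP_n=\mathbf I_n,\qquad \bP_{k-1}=\bP_k-\bu_k\bu_k^\top,\qquad \bu_k=\frac{\bP_k\bx_k}{\|\bP_k\bx_k\|}.
\]
If $\bP_k\bx_k=0$, let $\bu_k$ instead be the first nonzero column of $\bP_k$, normalized. Then $\bP_k$ is always an orthogonal projection of rank $k$. It is $\mathcal F_k$-measurable, and $\bx_k$ is independent of $\mathcal F_k$. The Gram--Schmidt process gives
\[
\det(\bX\bX^\top)=\prod_{k=r}^n\|\bP_k\bx_k\|^2,
\]
where both sides vanish if the rows are linearly dependent.

The entries $q_{k,jl}$ of $\bP_k/k$ satisfy
\begin{equation}\label{eq:q}
0\le q_{k,jj}\le\frac1k,\qquad \sum_jq_{k,jj}=1,\qquad \sum_{j,l}q_{k,jl}^2=\frac1k .
\end{equation}
Set
\[
T_k=\frac1n\sum_jx_{kj}^2,\qquad D_k=\sum_jq_{k,jj}x_{kj}^2,\qquad V_k=\sum_{j\ne l}q_{k,jl}x_{kj}x_{kl}.
\]
The row $\bx_k$ contributes to $\det\bR$ the factor
\begin{equation}\label{eq:factor}
\frac{\|\bP_k\bx_k\|^2}{\|\bx_k\|^2}=\frac kn\cdot\frac{D_k+V_k}{T_k}=\frac kn\cdot\frac{D_k}{T_k}\cdot\Big(1+\frac{V_k}{D_k}\Big).
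\end{equation}
Let $K=K_n$ be integers with $r\le K\le n$ and $K\to\infty$. With $c_n=\sum_{k=r}^n\log(k/n)$ we get
\begin{equation}\label{eq:decomp}
\log\det\bR=c_n+\sum_{k=K}^n\log\frac{D_k}{T_k}+\sum_{k=K}^n\log\Big(1+\frac{V_k}{D_k}\Big)+\sum_{k=r}^{K-1}\log\frac{D_k+V_k}{T_k},
\end{equation}
whenever all terms on the right are defined and finite. We shall need the quantities
\[
m(t)=\E[\xi^2(\xi^2\wedge t)],\qquad
\delta_k=\sum_j\Big(q_{k,jj}-\frac1n\Big)^2=\sum_jq_{k,jj}^2-\frac1n,
\]
and
\[
v_k=\frac2k-\frac2n,\qquad \tau_n^2=\sum_{k=K}^nv_k .
\]
The proof has four steps. The first is the main one, and each of the others uses it.

\begin{itemize}
\item[(i)] \emph{Warm up: Diagonals of the projection matrices.} For all $j$ and $k$,
\begin{equation}\label{eq:step1}
\E q_{k,jj}^2\le\frac C{n^2},\qquad\text{and}\qquad \sum_{k=1}^n\E\delta_k\le\frac Cn\sum_{k=1}^n\frac{m(k)}k .
\end{equation}
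\item[(ii)] \emph{Opening: Self-normalization cancels the diagonal part.}
\begin{equation}\label{eq:step2}
\sum_{k=K}^n\log\frac{D_k}{T_k}=\oP(\sigma_n).
\end{equation}
\item[(iii)] \emph{Mid game: The off-diagonal martingale.} If $\liminf\tau_n>0$, then
\begin{equation}\label{eq:step3}
\frac1{\tau_n}\bigg(\sum_{k=K}^n\log\Big(1+\frac{V_k}{D_k}\Big)+\frac{\tau_n^2}2\bigg)\dto N(0,1).
\end{equation}
\item[(iv)] \emph{End game: The last rows.} The sequence $K$ can be chosen so that
\begin{equation}\label{eq:step4}
\sum_{k=r}^{K-1}\bigg(\Big|\log\frac{D_k+V_k}{T_k}\Big|+v_k\bigg)=\oP(\sigma_n).
\end{equation}
\end{itemize}

\section{Proof of the main results}\label{sec:proof}

Throughout this section we assume the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}. When $k$ is fixed we often omit it and write $\bP$, $\bx$, $x_j$, $q_{jl}$, and so on.

\subsection{Preliminaries}

The tail conditions are used only through the following lemma.

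\begin{lemma}\label{lem:tail}
We have $\E|\xi|^{8/3}<\infty$ and $c\le m(t)\le Ct^{2/3}$ for $t\ge1$. Moreover,
\[
\lambda_n:=\frac{m(n)}n\sum_{k=1}^n\frac{m(k)}k=\mathrm o(\sigma_n).
\]
\end{lemma}

\begin{proof}
All absolute moments of order less than $3$ are finite. The bounds on $m$ follow from $m(t)\ge m(1)>0$ and $\xi^2\wedge t\le|\xi|^{2/3}t^{2/3}$. Let $b=0$ for Theorem \ref{thm1} and $b=1/4$ for Theorem \ref{thm2}. Then
\[
m(t)=\int_0^{\sqrt t}4x^3\Pp(|\xi|>x)\,\mathrm dx+t\int_{\sqrt t}^\infty2x\Pp(|\xi|>x)\,\mathrm dx=\mathrm o\big(\sqrt t\,(\log t)^b\big),
\]
so $\lambda_n=\mathrm o((\log n)^{2b})$. Finally, $\sigma_n$ is bounded away from zero for large $n$, and in Theorem \ref{thm2} we have $\sigma_n^2\ge2\varepsilon\log n-\mathrm O(1)$.
\end{proof}

The next estimates use nothing about the projections beyond \eqref{eq:q}.

\begin{lemma}\label{lem:quad}
For $1\le k\le n$,
\begin{gather}
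\E_kV_k=0,\qquad \E_kV_k^2=v_k-2\delta_k,\label{eq:var}\\
\|V_k\|_{8/3}\le Ck^{-1/2},\qquad \E|D_k-1|^{4/3}\le Ck^{-1/3}.\label{eq:mom}
\end{gather}
Moreover, the event
\[
\mathcal A_n=\big\{D_k\ge\tfrac12,\ T_k\ge\tfrac12,\ |V_k|\le\tfrac14\ \text{ for all }K\le k\le n\big\}
\]
has probability tending to one.
\end{lemma}

\begin{proof}
We condition on $\mathcal F_k$ and treat the $q_{jl}$ as constants. Then $V$ is centered with variance $2\sum_{j\ne l}q_{jl}^2=2(1/k-1/n-\delta_k)$, which is \eqref{eq:var}. Write $V=2\sum_lx_l\sum_{j<l}q_{jl}x_j$. Applying \eqref{eq:B2} to the outer sum and then to the inner sum gives
\[
\|V\|_{8/3}^2\le C\sum_l\Big\|\sum_{j<l}q_{jl}x_j\Big\|_{8/3}^2\le C\sum_{j<l}q_{jl}^2\le\frac Ck .
\]
Since $D-1=\sum_jq_{jj}(x_j^2-1)$, inequality \eqref{eq:B1} gives $\E|D-1|^{4/3}\le C\sum_jq_{jj}^{4/3}\le Ck^{-1/3}$.

Choose $A$ with $\E(\xi^2\wedge A)\ge3/4$. Since $\sum_jq_{jj}^2\le1/k$, Lemma \ref{lem:H} applied to $\sum_jq_{jj}(x_j^2\wedge A)\le D$ gives $\Pp(D<1/2)\le e^{-k/(8A^2)}$. The same bound holds for $T$. Together with Markov's inequality for $|V_k|^{8/3}$, this yields $\Pp(\mathcal A_n^c)\le\sum_{k\ge K}(2e^{-ck}+Ck^{-4/3})\to0$.
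\end{proof}

\subsection{Warm up: Diagonals of the projection matrices}

Each new row multiplies a given diagonal entry of the projection by a factor $1-\theta\in[0,1]$. To bound the entry from above we need only bound $\theta$ from below, and this can be done by completing a square.

\begin{lemma}\label{lem:step}
For $2\le k\le n$ and $1\le j\le n$,
\[
\E_kq_{k-1,jj}^2\le\Big(1+\frac{Cm(k)}{k^2}\Big)q_{k,jj}^2 .
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal F_k$. If $q_{k,jj}=0$, then $q_{k-1,jj}=0$ as well. Otherwise put
\[
\bw=\frac{\bP\be_j}{\|\bP\be_j\|},\qquad \theta=(\bw^\top\bu)^2\in[0,1].
\]
As $\bu$ lies in the range of $\bP$, its $j$th coordinate satisfies $u_j^2=(\be_j^\top\bP\bu)^2=\theta P_{jj}$. Hence
\begin{equation}\label{eq:rec}
q_{k-1,jj}=\frac{1-\theta}{1-1/k}\,q_{k,jj}.
\end{equation}
Let $a=\bw^\top\bx$ and $\bM=\bP+\bw\bw^\top$. Since $\bP\bx=\|\bP\bx\|\bu$, we have $a^2=\theta\|\bP\bx\|^2$ and $\bx^\top\bM\bx=(1+\theta)\|\bP\bx\|^2$. For every real number $y$ it follows that
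\begin{equation}\label{eq:square}
\frac{\theta}{1+\theta}\ge2ay-y^2\,\bx^\top\bM\bx .
\end{equation}
Indeed, if $\bP\bx\neq0$, the left side is $a^2/\bx^\top\bM\bx$, which is the maximum of the right side over $y$. If $\bP\bx=0$, the right side is zero.

We take $y=\hat a/k$, where
\[
\hat a=\sum_iw_i\hat x_i,\qquad \hat x_i=x_i\mathbf 1(x_i^2\le k)-\E[\xi\mathbf 1(\xi^2\le k)].
\]
The variables $\hat x_i$ are bounded and centered, with $\E\hat x_i^2\le1$ and $\hat x_i^2\le2(x_i^2\wedge k)+2$. Thus $\E[\hat x_i^2x_i^2]\le2m(k)+2$. Also,
\[
\E_k[a\hat a]=\E[x_1\hat x_1]=\E[\xi^2\mathbf 1(\xi^2\le k)]=:\rho\in\Big[1-\frac{m(k)}k,\,1\Big].
\]
Next expand $\hat a^2\,\bx^\top\bM\bx$. A term in which some index occurs only once has mean zero. Using $0\le M_{ii}\le2$, $\operatorname{tr}\bM=k+1$ and $\bw^\top\bM\bw=2$, we obtain
\begin{align*}
\E_k[\hat a^2\,\bx^\top\bM\bx]
&=\E[\hat x_1^2x_1^2]\sum_iw_i^2M_{ii}+\E[\hat x_1^2]\sum_{i\ne l}w_i^2M_{ll}+2\rho^2\sum_{i\ne l}w_iw_lM_{il}\\
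&\le(4m(k)+4)+(k+1)+4 .
\end{align*}
Taking expectations in \eqref{eq:square} now gives
\[
\E_k\frac\theta{1+\theta}\ge\frac{2\rho}k-\frac{k+4m(k)+9}{k^2}\ge\frac1k-\frac{6m(k)+9}{k^2}.
\]
Finally, $(1-\theta)^2\le\frac{1-\theta}{1+\theta}=1-\frac{2\theta}{1+\theta}$, so that
\[
\E_k(1-\theta)^2\le\Big(1-\frac1k\Big)^2+\frac{12m(k)+18}{k^2}.
\]
The lemma follows from \eqref{eq:rec}, because $1-1/k\ge1/2$ and $m(k)\ge c$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:step1}]
Iterate Lemma \ref{lem:step}, starting from $q_{n,jj}=1/n$. The series $\sum_lm(l)/l^2$ converges by Lemma \ref{lem:tail}, so
\[
n^2\E q_{k,jj}^2\le\prod_{l=k+1}^n\Big(1+\frac{Cm(l)}{l^2}\Big)\le1+C\sum_{l=k+1}^n\frac{m(l)}{l^2}.
\]
This proves the first bound. Summing over $j$ gives $\E\delta_k\le Cn^{-1}\sum_{l=k+1}^nm(l)/l^2$, and summing this over $k$ gives the second.
\end{proof}

\subsection{Opening: Self-normalization cancels the diagonal part}

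\begin{proof}[Proof of \eqref{eq:step2}]
Let $\chi_k=1/T_k$ if $T_k\ge1/2$, and $\chi_k=0$ otherwise. Put
\[
W_k=\chi_k(D_k-T_k)=\sum_j\Big(q_{k,jj}-\frac1n\Big)\chi_kx_{kj}^2 .
\]
The coefficients $q_{k,jj}-1/n$ have sum zero and sum of squares $\delta_k$, while $\chi_k$ is a symmetric function of the coordinates of $\bx_k$. By exchangeability, $\E_kW_k=0$ and
\[
\E_k[T_kW_k^2]=\E_k[\chi_k(D_k-T_k)^2]=\delta_k\big(\E[\chi_kx_{k1}^4]-\E[\chi_kx_{k1}^2x_{k2}^2]\big)\le2m(n)\delta_k .
\]
The last step uses $\chi_kx_{k1}^2\le(2x_{k1}^2)\wedge n$. By \eqref{eq:step1},
\begin{equation}\label{eq:TW}
\sum_{k=K}^n\E[T_kW_k^2]\le C\lambda_n .
\end{equation}
The $W_k$ are martingale differences with $W_k^2\le2T_kW_k^2$, so $\sum_{k=K}^nW_k=\OP(\sqrt{\lambda_n})$.

On $\mathcal A_n$ we have $D_k/T_k=1+W_k$. The inequalities $y/(1+y)\le\log(1+y)\le y$, valid for $y>-1$, then give
\[
0\le W_k-\log\frac{D_k}{T_k}\le\frac{W_k^2}{1+W_k}=\frac{T_kW_k^2}{D_k}\le2T_kW_k^2 .
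\]
Using \eqref{eq:TW} again, we find $\sum_{k=K}^n\log(D_k/T_k)=\OP(\sqrt{\lambda_n}+\lambda_n)$. This is $\oP(\sigma_n)$, since $\lambda_n=\mathrm o(\sigma_n)$ and $\liminf\sigma_n>0$.
\end{proof}

\subsection{Mid game: The off-diagonal martingale}

Fix a $C^2$ function $h$ on $[0,\infty)$ such that $h,h',h''$ are bounded and $h(z)=1/z$ for $z\ge1/2$. Put $Z_k=V_kh(D_k)$, which equals $V_k/D_k$ on $\mathcal A_n$. We first show that the factor $h(D_k)$ has little effect.

\begin{lemma}\label{lem:Z}
For $1\le k\le n$,
\[
\|Z_k-V_k\|_2\le Ck^{-13/24},\qquad \E|\E_kZ_k|\le Ck^{-1/2}n^{-2/3}.
\]
\end{lemma}

\begin{proof}
Since $|h(D)-1|\le C(1\wedge|D-1|)$, we have $\E|h(D)-1|^8\le C\E|D-1|^{4/3}\le Ck^{-1/3}$ by \eqref{eq:mom}. H\"older's inequality gives
\[
\|Z-V\|_2\le\|V\|_{8/3}\|h(D)-1\|_8\le Ck^{-1/2-1/24}.
\]
For the second bound, fix $j\ne l$ and write $D=z+s+t$ with $s=q_{jj}x_j^2$ and $t=q_{ll}x_l^2$. Given $\mathcal F_k$, the variables $z,x_j,x_l$ are independent, and the last two are centered. Therefore
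\[
\E_k[x_jx_lh(D)]=\E_k\big[x_jx_l\{h(z+s+t)-h(z+s)-h(z+t)+h(z)\}\big].
\]
The expression in braces has absolute value at most $C\min(1,s,t,st)\le C(st)^{5/6}$. As $\E|\xi|^{8/3}<\infty$, we get $|\E_k[x_jx_lh(D)]|\le C(q_{jj}q_{ll})^{5/6}$. By the Cauchy--Schwarz inequality and \eqref{eq:q},
\[
|\E_kZ|\le C\sum_{j\ne l}|q_{jl}|(q_{jj}q_{ll})^{5/6}\le Ck^{-1/2}\sum_jq_{jj}^{5/3}.
\]
It remains to note that $\E q_{jj}^{5/3}\le Cn^{-5/3}$ by \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:step3}]
All sums in this proof run over $K\le k\le n$. By \eqref{eq:mom},
\begin{equation}\label{eq:lyap}
\sum\E|V_k|^{8/3}\le CK^{-1/3}\to0 .
\end{equation}
On $\mathcal A_n$ we have $|Z_k|\le2|V_k|\le1/2$, and hence $|\log(1+Z_k)-Z_k+Z_k^2/2|\le C|V_k|^{8/3}$. Thus
\begin{equation}\label{eq:taylor}
\sum\log\Big(1+\frac{V_k}{D_k}\Big)=\sum Z_k-\frac12\sum Z_k^2+\oP(1).
\end{equation}

Consider the linear term. The variables $Z_k-V_k-\E_kZ_k$ are martingale differences, so Lemma \ref{lem:Z} gives
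\[
\E\Big|\sum(Z_k-V_k)\Big|\le C\Big(\sum k^{-13/12}\Big)^{1/2}+Cn^{-2/3}\sum k^{-1/2}\le C\big(K^{-1/24}+n^{-1/6}\big)\to0 .
\]
For the quadratic term, we have
\[
\sum\E|Z_k^2-V_k^2|\le C\sum\|Z_k-V_k\|_2\|V_k\|_2\le C\sum k^{-25/24}\to0 .
\]
Next, $\sum(V_k^2-\E_kV_k^2)\to0$ in $L^{4/3}$ by \eqref{eq:B1} and \eqref{eq:lyap}. Finally, \eqref{eq:step1} and $m(k)\le Ck^{2/3}$ give $\sum\E\delta_k\le Cn^{-1/3}$, so \eqref{eq:var} implies
\begin{equation}\label{eq:cv}
\sum\E_kV_k^2=\tau_n^2+\oP(1).
\end{equation}
The right side of \eqref{eq:taylor} is therefore $\sum V_k-\tau_n^2/2+\oP(1)$. By \eqref{eq:lyap}, \eqref{eq:cv} and Lemma \ref{lem:clt}, $\tau_n^{-1}\sum V_k\dto N(0,1)$.
\end{proof}

\subsection{End game: The last rows}

\begin{proof}[Proof of \eqref{eq:step4}]
If $r\to\infty$, take $K=r$, so that the sum is empty. Suppose that $r$ is constant, in which case $\sigma_n\to\infty$. We claim that for each fixed $k$ the variable
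\[
\log\frac{D_k+V_k}{T_k}=\log\frac{\|\bP_k\bx_k\|^2}{kT_k}
\]
is finite with probability tending to one, and is $\OP(1)$.

The law of large numbers gives $T_k\to1$ in probability, and $\E\|\bP_k\bx_k\|^2=k$. So only a lower bound on $\|\bP_k\bx_k\|$ is needed. Let $\bw$ be the first nonzero column of $\bP_k$, normalized. Then $\|\bP_k\bx_k\|\ge|\bw^\top\bx_k|$ and $w_j^2=(\bw^\top\bP_k\be_j)^2\le kq_{k,jj}$. By \eqref{eq:step1},
\[
\sum_j\E|w_j|^{8/3}\le Ck^{4/3}n^{-1/3}\to0 .
\]
Apply Lemma \ref{lem:clt} to the variables $w_jx_{kj}$, with the filtration $\mathcal F_k\vee\sigma(x_{k1},\dots,x_{kj})$, $0\le j\le n$. Their conditional variances sum to one, so $\bw^\top\bx_k\dto N(0,1)$. Hence $\limsup_n\Pp(\|\bP_k\bx_k\|\le\eta)\le\eta$ for every $\eta>0$, which proves the claim.

It follows that \eqref{eq:step4} holds for every fixed $K$, with all terms finite with probability tending to one. By a diagonal argument, both statements remain true if $K\to\infty$ slowly enough.
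\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Choose $K$ as in \eqref{eq:step4}. By the preceding proof and Lemma \ref{lem:quad}, all terms in \eqref{eq:decomp} are defined and finite with probability tending to one. On this event $\bR$ is well defined and invertible.

Comparison with an integral gives $\sum_{k=r}^nv_k=\sigma_n^2+\mathrm O(1/r)$. By \eqref{eq:r} and \eqref{eq:step4}, we get $\tau_n^2=\sigma_n^2+\mathrm o(\sigma_n)$, and in particular $\tau_n/\sigma_n\to1$. The trapezoidal rule gives
\begin{align*}
c_n&=\int_r^n\log\frac xn\,\mathrm dx+\frac12\log\frac rn+\mathrm O(1/r)\\
&=\Big(\frac12-r\Big)\log\frac rn-(p-1)+\mathrm O(1/r)=\mu_n+\frac{\sigma_n^2}2+\mathrm O(1/r).
\end{align*}
Thus $c_n=\mu_n+\tau_n^2/2+\mathrm o(\sigma_n)$. Substituting this, \eqref{eq:step2} and \eqref{eq:step4} into \eqref{eq:decomp}, we obtain
\[
\log\det\bR-\mu_n=\sum_{k=K}^n\log\Big(1+\frac{V_k}{D_k}\Big)+\frac{\tau_n^2}2+\oP(\sigma_n).
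\]
Now \eqref{eq:clt} follows from \eqref{eq:step3}. For $p=n$ we have $\mu_n=-n-\frac12\log n+2$ and $\sigma_n^2=2\log n-2$, which gives the last assertion of Theorem \ref{thm2}.
\end{proof}

\appendix
\section{Preliminary results}

\begin{lemma}[Burkholder's inequality; {\citealp[Theorem 2.10]{HH}}]
For each $s\in(1,\infty)$ there is a constant $C_s$ such that every finite sequence of martingale differences $(\zeta_i)$ satisfies $\E|\sum_i\zeta_i|^s\le C_s\E(\sum_i\zeta_i^2)^{s/2}$.
\end{lemma}

We use two consequences. They follow from the subadditivity of $y\mapsto y^{2/3}$ and from the triangle inequality in $L^{4/3}$, respectively:
\begin{align}
\E\Big|\sum_i\zeta_i\Big|^{4/3}&\le C\sum_i\E|\zeta_i|^{4/3},\label{eq:B1}\\
\Big\|\sum_i\zeta_i\Big\|_{8/3}^2&\le C\sum_i\|\zeta_i\|_{8/3}^2.\label{eq:B2}
\end{align}

\begin{lemma}[{\citealp[Theorem 2]{Hoeffding}}]\label{lem:H}
If $\zeta_1,\dots,\zeta_n$ are independent and $0\le\zeta_i\le b_i$, then for $t>0$,
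\[
\Pp\Big(\sum_i(\zeta_i-\E\zeta_i)\le-t\Big)\le\exp\Big(-2t^2\Big/\sum_ib_i^2\Big).
\]
\end{lemma}

\begin{lemma}[Martingale CLT; {\citealp[Corollary 3.1 and the remarks after it]{HH}}]\label{lem:clt}
For each $n$, let $(\zeta_{ni})_{i\ge1}$ be a finite sequence of martingale differences for a filtration $(\mathcal G_{ni})_{i\ge0}$. If
\[
\sum_i\E(\zeta_{ni}^2\mid\mathcal G_{n,i-1})\stackrel{\Pp}{\rightarrow}1\qquad\text{and}\qquad\sum_i\E|\zeta_{ni}|^{8/3}\to0,
\]
then $\sum_i\zeta_{ni}\dto N(0,1)$.
\end{lemma}

\end{document}
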